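\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakl}{\mathfrak{l}}
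\newcommand{\so}{\mathfrak{so}}
\newcommand{\Gam}{\Gamma}

\title[Arithmeticity and rational maps]{Arithmeticity, Rational Maps, and Totally Geodesic Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader, Fisher, Miller, and Stover showed that a finite volume real hyperbolic orbifold with infinitely many maximal totally geodesic subspaces of dimension at least $2$ is arithmetic. We give a shorter and more elementary proof. As in their work, equidistribution yields a measurable equivariant map that is invariant under a copy of $\SO_0(m,1)$. We show directly, using linear algebra, ergodicity, and Fubini's theorem, that this map is rational. The argument needs no boundary map, no theory of algebraic representations of ergodic actions, and no compatibility condition on the target group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

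By a \emph{geodesic subspace} of a finite volume hyperbolic orbifold we mean a totally geodesic subspace that is closed and properly immersed. It is \emph{maximal} when the only geodesic subspace strictly containing it is the whole orbifold. Our purpose is to give a simple proof of the following result.

\begin{thm}[Bader--Fisher--Miller--Stover \cite{BFMS}]\label{thm:main}
A lattice $\Gam<\SO_0(n,1)$ is arithmetic whenever $\Gam\backslash\bbH^n$ has infinitely many maximal geodesic subspaces of dimension at least $2$.
\end{thm}

The theorem settled questions of Reid and McMullen. Margulis and Mohammadi \cite{MM} obtained it independently for closed $3$-manifolds, by studying the effect of a boundary map on circles. Complex hyperbolic versions are proved in \cite{BFMS2,BU}.

The proof in \cite{BFMS} has two halves. In the first, equidistribution of the geodesic subspaces produces a measure on a projective bundle that is invariant under a subgroup $W=\SO_0(m,1)$ of $G=\SO_0(n,1)$. The second is a superrigidity theorem for representations admitting such a measure. It relies on the theory of algebraic representations of ergodic actions of Bader and Furman \cite{BF}, and it requires the target group to be \emph{compatible} with $G$, a property verified by a separate study of the subgroups of $\mathrm{PO}(n+1,\bbC)$. Later work \cite{BMSU,Miller} builds on the same two tools. Maldague \cite{Maldague} recently dispensed with compatibility for almost simple real and complex targets, by combining the Bader--Furman theory with an inversion relation for a boundary map.

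We keep the first half, in a shortened form, and replace the second by a direct proof of the following statement. A representation is \emph{strongly irreducible} if it permutes no nonempty finite set of nonzero proper subspaces. We write $\frakg$ for the Lie algebra of $G$.

\begin{thm}\label{thm:super}
Let $\Gam<G$ be a lattice and $W=\SO_0(m,1)$ with $2\le m<n$. Let $V$ be a finite dimensional vector space over $k$, where $k$ is $\bbC$ or a finite extension of $\bbQ_p$, and let $\rho:\Gam\to\SL(V)$ be strongly irreducible with unbounded image. Assume that Haar measure on $G/\Gam$ lifts to a $W$-invariant probability measure on $(G\times\bbP(V))/\Gam$.

Then $k=\bbC$, and the Lie algebra $\frakh$ of the Zariski closure of $\rho(\Gam)$ admits a surjective homomorphism $\theta:\frakh\to\frakg_\bbC$ such that
\[
\theta\circ\Ad\rho(\gamma)=\Ad\gamma\circ\theta\qquad\text{for all }\gamma\in\Gam.
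\]
\end{thm}

If $\frakh$ is simple or has the dimension of $\frakg_\bbC$, then $\theta$ is an isomorphism and $\Ad\circ\rho$ extends to $G$. The proof has three steps.
\begin{enumerate}
\item The measure gives a nonconstant, $W$-invariant, $\Gam$-equivariant field of lines $\phi$ on $G$ (\S\ref{ssec:lines}).
\item Within the span of its translates under a horospherical subgroup, $\phi$ is the image of a projection. The translates of this projection span a finite dimensional space, which makes $\phi$ rational along the orbits of that subgroup (\S\ref{ssec:sections}).
\item Step (2) applies to two opposite horospherical subgroups and to the centralizer of a split torus. These three groups give birational coordinates on $G$, so $\phi$ is rational. The Zariski closure of the graph of $\rho$ then gives $\theta$ (\S\ref{ssec:rational}).
\end{enumerate}

Many of the ingredients are borrowed. The equidistribution statement, the lifting of measures, and the idea of passing from a horospherical subgroup of $W$ to one of $G$ come from \cite{BFMS}. Step (1) uses classical arguments of Furstenberg and Mautner (see \cite[Ch.~2 and \S3.2]{Zimmer}). Finite dimensionality of spaces of invariant sections, the use of separately rational functions, and the passage from superrigidity to arithmeticity are due to Margulis \cite{MargulisInv,MargulisBook}; see also \cite[Ch.~16]{Morris} and \cite{Zimmer}. What appears to be new is that the projection in (2) lets these tools prove, in rank one, that the $W$-invariant map itself is rational.

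No result of \cite{BFMS} is assumed. As in that paper, we rely on theorems of Ratner, Dani--Margulis, and Mozes--Shah on unipotent flows. They are stated in Theorem~\ref{thm:unipotent}.

\section{Fixed notation}\label{sec:notation}

The hypothesis of Theorem~\ref{thm:main} forces $n\ge3$. Let $\bfG$ be the special orthogonal group of $q=-x_0^2+x_1^2+\dots+x_n^2$. It is a connected $\bbQ$-group, and $G$ is the identity component of $\bfG(\bbR)$. The lattice $\Gam$ is Zariski dense in $\bfG$ by Borel's density theorem. It is finitely generated, and it acts cocompactly on the complement in $\bbH^n$ of a possibly empty invariant family of disjoint open horoballs \cite{GR}. The map $g\mapsto g^{-1}e_0$ induces a proper map $G/\Gam\to\Gam\backslash\bbH^n$.

A linear subspace $E'\subset\bbR^{n+1}$ is \emph{Lorentzian} if it meets the hyperboloid $\bbH^n$. For $g\in G$, the plane $\bbH^n\cap g^{-1}E'$ projects to a geodesic subspace exactly when its $\Gam$-translates form a locally finite family. Since countable closed orbits are discrete, this happens exactly when $\Stab_G(E')g\Gam$ is closed in $G$.

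Given $2\le m<n$, let $E$ be the span of $e_0,\dots,e_m$, and put $W=\SO_0(E)$ and $N=\Stab_G(E)$. Let $A=\SO_0(1,1)<W$ act on the span of $e_0,e_1$, and let $M=\SO(n-1)$ act on its orthogonal complement. Let $U$ and $U^-$ be the two horospherical subgroups normalized by $A$. They generate $G$. Each is a vector group on which $A$ acts by positive scalars, and each meets $W$ in a nonzero linear subspace. Put $P=MAU$. By block Gaussian elimination, the multiplication maps
\begin{equation}\label{eq:bruhat}
MA\times U\longrightarrow P,\qquad U^-\times P\longrightarrow G
\end{equation}
are diffeomorphisms onto open conull sets, and their inverses are rational in the matrix entries.

We use the Howe--Moore theorem in the following form \cite[Ch.~2]{Zimmer}: an ergodic probability preserving action of $G$ or of $W$ remains ergodic when restricted to any closed noncompact subgroup.

If $\Gam$ acts on a space through $\rho$, a \emph{$\Gam$-map} is a measurable map $\phi$ from $G$ to that space satisfying $\phi(g\gamma^{-1})=\rho(\gamma)\phi(g)$. Maps that agree almost everywhere are identified. For $T<G$, we call $\phi$ \emph{$T$-invariant} if, for each $t\in T$, we have $\phi(tg)=\phi(g)$ for almost every $g$. The bundle $(G\times\bbP(V))/\Gam$ is the quotient by $(g,\xi)\sim(g\gamma^{-1},\rho(\gamma)\xi)$, and $G$ acts on it by left multiplication in the first factor.

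\section{Invariant measures and arithmeticity}\label{sec:arith}

This section deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:super}. Equidistribution is proved in \S\ref{ssec:equi}, the deduction is made in \S\ref{ssec:deduce}, and the measure that it needs is built in \S\ref{ssec:lift}.

\subsection{Geodesic subspaces and equidistribution}\label{ssec:equi}

\begin{prop}\label{prop:equi}
Under the hypothesis of Theorem~\ref{thm:main}, there are an integer $2\le m<n$, closed orbits $Y_i=Ng_i\Gam/\Gam$, and $W$-invariant probability measures $\mu_i$ on $Y_i$ that converge weak-$*$ to Haar measure on $G/\Gam$.
\end{prop}

We need the following facts about unipotent flows.

\begin{thm}\label{thm:unipotent}
Let $\{u_t\}$ be a one-parameter unipotent subgroup of $G$.
\begin{enumerate}
\item \textup{(Ratner \cite{Ratner})} The closure of any $W$-orbit in $G/\Gam$ carries a $W$-invariant ergodic probability measure.
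\item \textup{(Dani--Margulis \cite[Thm.~6.1]{DM})} For each compact $C\subset G/\Gam$ and $\epsilon>0$, there is a compact $C_\epsilon\subset G/\Gam$ such that $\{t\in[0,T]:u_tx\in C_\epsilon\}$ has measure at least $(1-\epsilon)T$ for all $x\in C$ and $T>0$.
\item \textup{(Mozes--Shah \cite[Thm.~1.1]{MS})} Suppose that $\{u_t\}$-invariant ergodic probability measures $\mu_i$ on $G/\Gam$ converge to a probability measure $\mu$. Let $L$ be the stabilizer of $\mu$ and let $x\in\supp\mu$. Then $\supp\mu=Lx$, and there are $h_i\to1$ in $G$ with $h_ix\in\supp\mu_i\subset h_iLx$ for all large $i$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:intermediate}
Let $L\ne G$ be a closed subgroup containing $W$. Then $L$ is a cocompact subgroup of $\Stab_G(E')$ for a proper Lorentzian subspace $E'$. Moreover, $h^{-1}E\subset E'$ for every $h\in G$ with $h^{-1}Wh\subset L$.
\end{lemma}

\begin{proof}
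We have $\frakg=\so(E)\oplus(E\otimes E^\perp)\oplus\so(E^\perp)$, and $W$ acts absolutely irreducibly on $E$ and trivially on $E^\perp$. Hence the Lie algebra of $L$ has the form $\frakl=\so(E)\oplus(E\otimes D)\oplus\mathfrak{c}$ with $D\subset E^\perp$ and $\mathfrak{c}\subset\so(E^\perp)$. Taking brackets shows that $\mathfrak{c}$ contains $\so(D)$ and preserves $D$. So for $E'=E\oplus D$,
\[
\so(E')\subset\frakl\subset\so(E')\oplus\so(E'^\perp).
\]
The subspace $E'$ is proper because $L\neq G$. Since $q$ is definite on $E'^\perp$, the images of the nilpotent matrices in $\frakl$ span exactly $E'$. This description shows that $L$ preserves $E'$, and it gives the last assertion. Finally, $L$ contains $\SO_0(E')$, which is cocompact in $\Stab_G(E')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
Choose distinct maximal geodesic subspaces $Z_i$ of a common dimension $m\ge2$. Write $Z_i$ as the image of $\bbH^n\cap g_i^{-1}E$, so that $Y_i=Ng_i\Gam/\Gam$ is closed. By Theorem~\ref{thm:unipotent}(1), $Y_i$ carries a $W$-invariant ergodic probability measure $\mu_i$. By Howe--Moore, $\mu_i$ is ergodic for a fixed one-parameter unipotent subgroup of $W$.

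A horoball contains no complete geodesic, so one compact subset of $G/\Gam$ meets every $A$-orbit. A compact neighborhood $C$ of this subset has $\mu_i(C)>0$ for all $i$. Birkhoff's theorem and Theorem~\ref{thm:unipotent}(2) then give $\mu_i(C_\epsilon)\ge1-\epsilon$. After passing to a subsequence, the $\mu_i$ therefore converge to a probability measure $\mu$. Its stabilizer $L$ contains $W$, and we must show that $L=G$.

Suppose not. Take $E'$ from Lemma~\ref{lem:intermediate}, and take $x=h\Gam$ and $h_i$ from Theorem~\ref{thm:unipotent}(3). The orbit $Lx=\supp\mu$ is closed, hence so is $\Stab_G(E')x$. Thus $h^{-1}E'$ defines a proper geodesic subspace $Z'$.

For large $i$ we have $Wh_ix\subset h_iLx$. The connected group $h_i^{-1}Wh_i$ is therefore covered by countably many cosets of $L$, so it lies in $L$. By the lemma, $(h_ih)^{-1}E\subset h^{-1}E'$. Since $h_ix\in Y_i$, the subspace $(h_ih)^{-1}E$ is a $\Gam$-translate of $g_i^{-1}E$, and so $Z_i\subset Z'$. Maximality gives $Z_i=Z'$ for all large $i$, although the $Z_i$ are distinct.
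\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{ssec:deduce}

Let $F\subset\bbR$ be the field generated by the matrix entries of $\Gam$. It is finitely generated. Let $\ell\subset F$ be the subfield generated by the traces $\Tr\Ad\gamma$ for $\gamma\in\Gam$. A field embedding $\sigma:F\to k$ induces a homomorphism $\sigma:\Gam\to\bfG(k)$.

Let $\tau:\bfG\to\SL(\bfV)$ be the action by conjugation on traceless $q$-self-adjoint matrices. This is the representation on harmonic quadratic forms. It is defined over $\bbQ$, is absolutely irreducible, and has finite kernel.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be $\bbC$ or a finite extension of $\bbQ_p$, and let $\sigma:F\to k$ be an embedding. We claim that
\begin{equation}\label{eq:claim}
\text{if $\sigma(\Gam)$ is unbounded, then $k=\bbC$ and $\sigma$ is the identity on $\ell$.}
\end{equation}
Indeed, Proposition~\ref{prop:lift} below allows us to apply Theorem~\ref{thm:super} to $\rho=\tau\circ\sigma$. So $k=\bbC$, and $\theta\circ d\tau$ is a surjective, hence bijective, endomorphism of $\frakg_\bbC$ that conjugates $\Ad\sigma(\gamma)$ to $\Ad\gamma$. Taking traces proves \eqref{eq:claim}. The rest is Margulis's standard argument, which we include for completeness.

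Suppose that some $t=\Tr\Ad\gamma$ is not an algebraic integer. Whether $t$ is algebraic or not, $\bbQ(t)$ has an embedding $\sigma$ in a finite extension of some $\bbQ_p$ with $|\sigma(t)|>1$. As $\bbQ_p$ has infinite transcendence degree over $\bbQ$, this embedding extends to $F$ after a further finite extension (compare \cite[Lem.~4.1]{Tits}). Then $\Ad\sigma(\gamma)$ has an eigenvalue of absolute value greater than $1$, contrary to \eqref{eq:claim}. So all the traces are algebraic integers. Being algebraic and contained in $F$, the field $\ell$ is a number field. Let $\mathcal{O}$ be its ring of integers.

Any nonidentity embedding $\sigma:\ell\to\bbC$ extends to $F$, and then $\sigma(\Gam)$ is bounded by \eqref{eq:claim}. The eigenvalues of $\Ad\sigma(\gamma)$ thus have modulus one, and they are symmetric under inversion because $\Ad$ preserves the Killing form. Hence the numbers $\sigma(\Tr\Ad\gamma)$ are real and uniformly bounded. In particular, $\ell$ is totally real.

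Let $B\subset\End(\frakg)$ be the real span of $\Ad\Gam$. By Zariski density it contains $\Ad G$. The algebra $B$ acts irreducibly on $\frakg$, so it is simple and the form $\Tr(bb')$ is nondegenerate on it. Choose a basis $\{b_j\}\subset\Ad\Gam$ of $B$, with dual basis $\{b_j^*\}$. The $\mathcal{O}$-span $\Lambda$ of $\Ad\Gam$ satisfies
\[
\bigoplus_j\mathcal{O}b_j\subset\Lambda\subset\bigoplus_j\mathcal{O}b_j^*,
\]
so it is an $\mathcal{O}$-lattice in the $\ell$-form $\bigoplus\ell b_j=\bigoplus\ell b_j^*$ of $B$. Embed $G$ in $\GL(B)$ by left multiplication. Since $\Gam$ preserves $\Lambda$, its Zariski closure is a semisimple $\ell$-group $\bfG'$, and $G$ is the identity component of $\bfG'(\bbR)$.

The matrix entries $\Tr(b_i^*\Ad(\gamma)b_j)$ of $\gamma$ are linear combinations of traces of elements of $\Ad\Gam$, with coefficients in $\ell$ that do not depend on $\gamma$. So for each nonidentity $\sigma:\ell\to\bbR$, the Galois conjugate of $\Gam$ is bounded and Zariski dense in ${}^\sigma\bfG'(\bbR)$. Compact real linear groups are algebraic, so ${}^\sigma\bfG'(\bbR)$ is compact. By restriction of scalars and the theorem of Borel and Harish-Chandra \cite{BHC}, the stabilizer of $\Lambda$ in $\bfG'(\ell)$ is an arithmetic lattice in $\bfG'(\bbR)$. It contains the lattice $\Gam$, necessarily with finite index.
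\end{proof}

\subsection{Lifting the measures}\label{ssec:lift}

\begin{prop}\label{prop:lift}
Assume the hypothesis of Theorem~\ref{thm:main}, and take $m$ from Proposition~\ref{prop:equi}. Let $k$ be $\bbC$ or a finite extension of $\bbQ_p$, and let $\sigma:F\to k$ be an embedding with $\sigma(\Gam)$ unbounded. Then $\rho=\tau\circ\sigma$ and $V=\bfV(k)$ satisfy the hypotheses of Theorem~\ref{thm:super}, and $\rho(\Gam)$ is Zariski dense in $\tau(\bfG)$.
\end{prop}

\begin{proof}
Zariski density is preserved by field embeddings, so $\sigma(\Gam)$ and its finite index subgroups are Zariski dense in the connected group $\bfG$. This gives the last assertion and strong irreducibility. The image of $\rho$ is unbounded because the sum of $\tau$ and the trivial representation is the symmetric square of the standard representation.

Take $g_i$, $Y_i$, and $\mu_i$ from Proposition~\ref{prop:equi}. The group $\Gam_i=\Gam\cap g_i^{-1}Ng_i$ commutes with the orthogonal projection onto $g_i^{-1}E$. The traceless part of this projection is a nonzero real solution of the linear system
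\[
\tau(\gamma)v=v\qquad(\gamma\in\Gam_i).
\]
The system has coefficients in $F$, so it has a nonzero solution over $F$. Applying $\sigma$ gives a nonzero vector $v_i\in V$ fixed by $\rho(\Gam_i)$.

Assign the value $\rho(\gamma)[v_i]$ to each point of $Ng_i\gamma^{-1}$. This is well defined, and it gives a $W$-equivariant Borel section of $(G\times\bbP(V))/\Gam$ over $Y_i$. The image $\nu_i$ of $\mu_i$ under this section is $W$-invariant. The fibers are compact and the $\mu_i$ converge to Haar measure, so a subsequence of the $\nu_i$ converges to a $W$-invariant probability measure lifting Haar measure.
\end{proof}

\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

\subsection{From measures to fields of lines}\label{ssec:lines}

\begin{prop}\label{prop:lines}
Under the hypotheses of Theorem~\ref{thm:super}, there are a rational representation $V'$ of $\SL(V)$ and a nonconstant $W$-invariant $\Gam$-map $\phi:G\to\bbP(V')$.
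\end{prop}

\begin{proof}
Disintegrating the lifted measure gives a $W$-invariant $\Gam$-map $g\mapsto\nu_g$ to the compact metrizable space of probability measures on $\bbP(V)$. Let $d$ be the least dimension of a subspace of $V$ whose projectivization has positive $\nu_g$-measure. Distinct subspaces of dimension $d$ meet in null sets, so the largest mass of such a subspace is attained, and by a finite number $r$ of them. These data depend measurably on $g$, since mass is upper semicontinuous jointly in the measure and the subspace. By ergodicity of $W$ on $G/\Gam$, the numbers $d$ and $r$ are almost everywhere constant.

Suppose that $d<\dim V$. Let $\omega_1,\dots,\omega_r\in\bigwedge^dV$ be Pl\"ucker vectors of the $r$ subspaces, and put
\[
\phi(g)=[\omega_1\cdots\omega_r]\in\bbP\bigl(\Sym^r\textstyle\bigwedge^dV\bigr).
\]
This is a $W$-invariant $\Gam$-map. By unique factorization, $\phi(g)$ determines the set of $r$ subspaces. Strong irreducibility therefore shows that $\phi$ is nonconstant.

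It remains to exclude $d=\dim V$. In that case almost every $\nu_g$ lies in the set $\mathcal{P}$ of probability measures that vanish on all proper projective subspaces. We use Furstenberg's observation:
\begin{equation}\label{eq:furst}
\text{if $\eta,\eta'\in\mathcal{P}$, $h_j\in\SL(V)$, and $h_j\eta\to\eta'$, then $(h_j)$ is bounded.}
\end{equation}
Otherwise, scalar multiples of a subsequence would converge to a nonzero singular endomorphism $h$. Since $\bbP(\ker h)$ is $\eta$-null, $\eta'$ would be supported on $\bbP(hV)$, which is impossible.

Fix $u\in U\cup U^-$, and choose $a_j\in A$ with $u_j=a_jua_j^{-1}\to1$. Let $\mathcal{D}\subset G$ be a Borel fundamental domain for $\Gam$, with Haar measure normalized so that $\mathcal D$ has measure one. For $g\in\mathcal{D}$, define $\gamma_j=\gamma_j(g)\in\Gam$ by $g_j=a_jg\gamma_j^{-1}\in\mathcal{D}$. Each map $g\mapsto g_j$ preserves measure, and $A$-invariance gives
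\[
\nu_{g_j}=\rho(\gamma_j)\nu_g,\qquad \nu_{u_jg_j}=\rho(\gamma_j)\nu_{ug}.
\]
Translation is continuous for convergence in measure, so the distance between $\nu_{g_j}$ and $\nu_{u_jg_j}$ tends to $0$ in measure on $\mathcal{D}$. Pass to a subsequence along which it tends to $0$ almost everywhere.

Given $\epsilon>0$, Lusin's theorem provides a compact set $\mathcal{C}\subset\mathcal{P}$ that contains $\nu_g$ for all $g\in\mathcal{D}$ outside a set of measure at most $\epsilon$. The set of $g$ for which $\nu_{g_j}\in\mathcal{C}$ infinitely often then has measure at least $1-\epsilon$. For almost every such $g$, the measures $\rho(\gamma_j)\nu_g$ and $\rho(\gamma_j)\nu_{ug}$ have a common limit $\eta'\in\mathcal{P}$ along a subsequence. By \eqref{eq:furst}, a further subsequence of $\rho(\gamma_j)$ converges to some $h\in\SL(V)$. Thus $h\nu_g=\eta'=h\nu_{ug}$, and $\nu_g=\nu_{ug}$.

As $\epsilon$ and $u$ were arbitrary, $g\mapsto\nu_g$ is invariant under $\langle U,U^-\rangle=G$. It is therefore constant, and its value is an element of $\mathcal{P}$ fixed by $\rho(\Gam)$. Now \eqref{eq:furst} contradicts the unboundedness of $\rho(\Gam)$.
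\end{proof}

\subsection{Invariant projections}\label{ssec:sections}

The next lemma turns a field of lines into a vector in a finite dimensional representation.

\begin{lemma}\label{lem:projection}
Let $T<G$ be closed and noncompact, let $S<G$ be a closed subgroup normalizing $T$, and let $\phi:G\to\bbP(V')$ be a $T$-invariant $\Gam$-map. Then there are a measurable field of subspaces $\Sigma(g)\subset V'$, measurable fields $b_1(g),\dots,b_r(g)\in\End\Sigma(g)$, and matrix coefficients $c_1,\dots,c_r$ of a continuous representation $\pi:S\to\GL_r(k)$ that is trivial on $S\cap T$, with the following property. For each $s\in S$ and almost every $g$,
\begin{equation}\label{eq:projection}
\sum_{j=1}^rc_j(s)\,b_j(g)\quad\text{is a projection of $\Sigma(g)$ onto the line $\phi(sg)$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $S$ normalizes $T$, each translate $g\mapsto\phi(sg)$ is a $T$-invariant $\Gam$-map. The dimension of the sum of finitely many of these lines is a $T$-invariant function on $G/\Gam$, so it is constant by Howe--Moore. Choose $s_1=1,s_2,\dots,s_d\in S$, with $d$ maximal, such that the sum
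\[
\Sigma(g)=\phi(s_1g)\oplus\dots\oplus\phi(s_dg)
\]
is direct almost everywhere. By maximality, each $s\in S$ satisfies $\phi(sg)\subset\Sigma(g)$ almost everywhere. Hence $\Sigma$ is invariant under $S$ as well as $T$.

Let $\mathcal{A}$ be the vector space of $T$-invariant measurable fields $b(g)\in\End\Sigma(g)$ satisfying $b(g\gamma^{-1})=\rho(\gamma)b(g)\rho(\gamma)^{-1}$. It contains the projection $e(g)$ onto the first summand $\phi(g)$ along the others. The group $S$ acts linearly on $\mathcal{A}$ by $(\pi(s)b)(g)=b(s^{-1}g)$, and $S\cap T$ acts trivially.

The space $\mathcal{A}$ is finite dimensional. Indeed, the pointwise rank of finitely many of its elements is again constant. Choose $b_1,\dots,b_r\in\mathcal{A}$ that are pointwise independent almost everywhere, with $r\le d^2$ maximal. Any $b\in\mathcal{A}$ is then a pointwise linear combination of the $b_j$. The coefficients are unique, so they are $T$-invariant functions on $G/\Gam$, hence constants. Thus the $b_j$ form a basis of $\mathcal{A}$.

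In this basis $\pi$ is measurable, by Fubini's theorem. A measurable homomorphism between second countable locally compact groups is continuous \cite[App.~B]{Zimmer}. Expanding $\pi(s^{-1})e$ in the basis gives $e(sg)=\sum c_j(s)b_j(g)$, where the $c_j$ are matrix coefficients of the dual of $\pi$. Replacing $\pi$ by its dual finishes the proof.
\end{proof}

Let $S$ be a closed connected subgroup of $G$, or a product of two such groups. A \emph{polynomial} on $S$ is the restriction of a complex polynomial in the matrix entries. A nonzero polynomial is nonzero almost everywhere, since it is real analytic. We call a measurable function on $S$ \emph{rational} if it agrees almost everywhere with a quotient of polynomials.

When $k=\bbC$ and $S\le G$, we say that $\phi:G\to\bbP(V')$ is \emph{rational along $S$} if, for almost every $g$, there is a nonzero polynomial map $Q:S\to V'$ with $\phi(sg)=[Q(s)]$ for almost every $s\in S$.

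\begin{cor}\label{cor:leaves}
Let $\phi:G\to\bbP(V')$ be a $W$-invariant $\Gam$-map. If $k$ is nonarchimedean, then $\phi$ is constant. If $k=\bbC$, then $\phi$ is rational along each of $U$, $U^-$, and $MA$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:projection} to the three pairs
\[
(T,S)=(W\cap U,\,AU),\qquad(W\cap U^-,\,AU^-),\qquad(A,\,MA).
\]
If $k$ is nonarchimedean, then $\pi$ is trivial, because $S$ is connected and $\GL_r(k)$ is totally disconnected. By \eqref{eq:projection}, $\phi$ is invariant under $U$ and $U^-$, so it is constant.

Let $k=\bbC$. In the first case, any $X$ in the Lie algebra of $U$ is conjugate under $A$ to $2X$. So $d\pi(X)$ is nilpotent, and the $c_j$ are polynomials on $U$. The second case is the same. In the third, $\pi$ factors through the diagonal block $M=\SO(n-1)$. Continuous finite dimensional representations of a compact linear group have polynomial matrix coefficients, so the $c_j$ are polynomials on $MA$.

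Now let $s$ range over $U$, $U^-$, or $MA$, respectively. By Fubini's theorem, for almost every $g$ the statement \eqref{eq:projection} holds for $s=1$ and for almost every $s$. Take $0\ne v\in\phi(g)$ and put $Q(s)=\sum c_j(s)b_j(g)v$. This polynomial map has $Q(1)=v$. So for almost every $s$, the vector $Q(s)$ is nonzero and spans $\phi(sg)$.
\end{proof}

\subsection{From rationality along subgroups to superrigidity}\label{ssec:rational}

The first lemma is a form of one used by Margulis (see \cite[\S3.4]{Zimmer}). We recall the classical proof by determinants.

\begin{lemma}\label{lem:separate}
Let $S_1,S_2<G$ be closed and connected, and let $f:S_1\times S_2\to\bbC$ be measurable. If $f(x,\cdot)$ is rational for almost every $x$ and $f(\cdot,y)$ is rational for almost every $y$, then $f$ is rational.
\end{lemma}

\begin{proof}
There are linearly independent polynomials $p_1,\dots,p_d$ on $S_2$ such that, for a non-null set of $x$, the function $f(x,\cdot)$ is a quotient of two elements of their span. For such $x$, the vector
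\[
w(x,y)=\bigl(p_1(y)f(x,y),\dots,p_d(y)f(x,y),\,p_1(y),\dots,p_d(y)\bigr)\in\bbC^{2d}
\]
lies, for almost every $y$, in a hyperplane depending only on $x$. So there is a set of $x$ of positive measure for which $\det(w(x,y_1),\dots,w(x,y_{2d}))$ vanishes for almost every $(y_1,\dots,y_{2d})$.

Let $K$ be the field of rational functions on $S_1$, and regard $w(\cdot,y)$ as an element of $K^{2d}$. By Fubini's theorem, for almost every tuple the determinant is an element of $K$ that vanishes on a set of positive measure, so it is zero. Let $r<2d$ be maximal such that $w(\cdot,y_1),\dots,w(\cdot,y_r)$ are independent over $K$ for a set of tuples of positive measure. By Fubini's theorem again, the span of one such tuple contains $w(\cdot,y)$ for almost every $y$.

Choose a nonzero linear form on $K^{2d}$ that vanishes on this span, and clear denominators. We obtain polynomials $\alpha_j,\beta_j$ on $S_1$, not all zero, such that
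\[
\Bigl(\sum_j\alpha_j(x)p_j(y)\Bigr)f(x,y)+\sum_j\beta_j(x)p_j(y)=0
\]
almost everywhere. If the first sum were identically zero, then so would be the second, contrary to the independence of the $p_j$. Hence $f$ is rational.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $k=\bbC$, and let $(S_1,S_2,S)$ be $(MA,U,P)$ or $(U^-,P,G)$. A measurable map $\phi:G\to\bbP(V')$ that is rational along $S_1$ and along $S_2$ is rational along $S$.
\end{lemma}

\begin{proof}
We use the two cosets through a point of $S$ as its coordinates. By \eqref{eq:bruhat}, the set $\Omega=S_1S_2\cap S_2S_1$ is open and conull in $S$. Each $s\in\Omega$ has unique expressions
\[
s=s_2x=s_1y,\qquad x,s_1\in S_1,\quad y,s_2\in S_2.
\]
Conversely, $(x,y)$ determines $s$ through the factorization $yx^{-1}=s_1^{-1}s_2$. Thus $s\mapsto(x,y)$ is a diffeomorphism from $\Omega$ onto the open conull set $\{(x,y):yx^{-1}\in S_1S_2\}$, and both it and its inverse $\psi$ are rational. For almost every $y$, the map $x\mapsto s_1=\psi(x,y)y^{-1}$ is a rational diffeomorphism from a conull open subset of $S_1$ onto an open subset of $S_1$. The same holds for $y\mapsto s_2=\psi(x,y)x^{-1}$ on $S_2$, for almost every $x$.

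By Fubini's theorem, we can choose linear coordinates $z_0,z_1,\dots$ on $V'$ such that $z_0$ is nonzero on $\phi(g)$ for almost every $g$. Let $f$ be any of the functions $(z_j/z_0)\circ\phi$. For almost every $g$, the function $s_1\mapsto f(s_1yg)$ is rational for almost every $y$, and $s_2\mapsto f(s_2xg)$ is rational for almost every $x$. Therefore $f(\psi(x,y)g)$ is rational in each variable separately. By Lemma~\ref{lem:separate} it is rational, and hence so is $s\mapsto f(sg)$. Clearing denominators in the finitely many functions $f$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $\phi$ be the nonconstant map from Proposition~\ref{prop:lines}. Corollary~\ref{cor:leaves} shows that $k=\bbC$. The same corollary and two applications of Lemma~\ref{lem:glue} show that $\phi$ is rational along $G$. So $\phi=[Q]$ almost everywhere for a polynomial map $Q:G\to V'$. Since $G$ is Zariski dense in $\bfG(\bbC)$, we may regard $\phi$ as a nonconstant rational map on $\bfG(\bbC)$, invariant under left multiplication by $W$.

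Let $\bfH$ be the Zariski closure of $\rho(\Gam)$, and let $\bfZ<\bfG(\bbC)\times\bfH$ be the Zariski closure of $\{(\gamma,\rho(\gamma)):\gamma\in\Gam\}$. The projections $p_1:\bfZ\to\bfG(\bbC)$ and $p_2:\bfZ\to\bfH$ have closed and dense image, so they are surjective. The polynomial identity $Q(ga^{-1})\wedge bQ(g)=0$ holds for all $g$ when $(a,b)=(\gamma,\rho(\gamma))$. It therefore holds on $\bfZ$, that is,
\[
\phi(ga^{-1})=b\,\phi(g)\qquad\text{for all }(a,b)\in\bfZ.
\]
In particular, $\phi$ is right invariant under $J=\{a:(a,1)\in\bfZ\}$. Since $p_1$ is onto, $J$ is normal in $\bfG(\bbC)$, so $\phi$ is left invariant under $J$ as well.

Any nonzero ideal of $\frakg_\bbC$ spans $\frakg_\bbC$ together with $\so(E)_\bbC$. For $n>3$ this holds because $\frakg_\bbC$ is simple, and for $n=3$ because $\so(E)_\bbC$ is the diagonal in $\frakg_\bbC\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. If $J$ were infinite, the algebraic group of left translations preserving $\phi$ would thus be all of $\bfG(\bbC)$, and $\phi$ would be constant. So $\ker p_2=J\times\{1\}$ is finite, and $dp_2$ is an isomorphism. The homomorphism $\theta=dp_1\circ(dp_2)^{-1}$ is surjective, and it intertwines $\Ad b$ with $\Ad a$ for every $(a,b)\in\bfZ$. Taking $(a,b)=(\gamma,\rho(\gamma))$ completes the proof.
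\end{proof}

\section{Final remarks}\label{sec:final}

\begin{rem}
The dynamical form of the theorem \cite[Thm.~1.5]{BFMS} follows in the same way. There one is given $W$-invariant ergodic probability measures $\mu_i$ with proper support that converge to Haar measure. By Ratner's classification \cite{RatnerMeasure}, each $\mu_i$ is carried by a closed orbit of its stabilizer $L_i\ne G$. Lemma~\ref{lem:intermediate} gives a proper Lorentzian subspace $E_i'$ preserved by $L_i$. The proof of Proposition~\ref{prop:lift} then applies with $L_i$ and $E_i'$ in place of $N$ and $E$, and \S\ref{ssec:deduce} is unchanged.
\end{rem}

\begin{rem}
The proof of Proposition~\ref{prop:lines} would turn an $A$-invariant measure into a nonconstant $A$-invariant field of lines. The decisive use of the assumption $m\ge2$ in \S\ref{sec:super} is in Corollary~\ref{cor:leaves}, where $W$ supplies noncompact normal subgroups of both $AU$ and $AU^-$. Using both is what makes it unnecessary to know anything about the subgroups of the target.
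\end{rem}

\end{document}
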